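# Fourier–Mukai duality and Oka coherence for non-commutative complex tori at all unitary parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okuda defined a non-commutative complex torus $X_\lambda$, as a ringed space, for every unitary parameter $\lambda$. When $\lambda$ takes values in roots of unity, he proved that $X_\lambda$ is derived equivalent to a gerbe on the dual torus. We prove the equivalence for every unitary $\lambda$, for perfect and for pseudo-coherent complexes. We also allow both tori to be non-commutative and twisted. Finally, we solve Okuda's coherence problem: the structure sheaf of $X_\lambda$ is coherent if and only if the class of $\lambda$ is torsion.

## 1. Introduction

Let $M$ and $\Gamma$ be lattices of rank $g$. Let $\kappa\colon M\times\Gamma\to\mathbb C^\times$ be bimultiplicative, with $\log|\kappa|$ nondegenerate. Then $\kappa$ embeds $\Gamma$ in $\mathbb T=\operatorname{Hom}(M,\mathbb C^\times)$ and $M$ in $\mathbb T'=\operatorname{Hom}(\Gamma,\mathbb C^\times)$. The quotients $X=\mathbb T/\Gamma$ and $\hat X=\mathbb T'/M$ are dual complex tori.

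Fix a normalized cocycle $\lambda\in Z^2(M,U(1))$. Okuda [O] defines a sheaf of algebras $\mathcal A$ on $V=\operatorname{Hom}(M,\mathbb R)$. For $U\subset V$ open and connected,
$$\mathcal A(U)=\Big\{\sum_{m\in M}a_mt_m:\ \sum|a_m|e^{x(m)}<\infty\text{ for all }x\in U\Big\},\qquad t_mt_n=\lambda(m,n)t_{m+n}.$$
His non-commutative complex torus is $X_\lambda=(V,\mathcal A)/\Gamma$. The same cocycle defines a gerbe on $\hat X$. We write $D^b_{\rm coh}(\hat X,\lambda)$ and $D^-_{\rm coh}(\hat X,\lambda)$ for the derived categories of twisted $\mathcal O$-modules with coherent cohomology.

### Previous results

The undeformed equivalence is due to Mukai [Mu], and its formal deformation to Ben-Bassat, Block and Pantev [BBP].

When $\lambda$ takes values in roots of unity, Okuda proved that $\mathcal A$ is coherent and that $X_\lambda$ and $(\hat X,\lambda)$ have equivalent bounded derived categories of coherent sheaves. For general $\lambda$ he asked whether $\mathcal A$ is coherent [O, §4]. He also wrote down a deformed Poincaré kernel and expected the equivalence to persist [O, end of §8].

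A different model, due to Block [Bl], uses cohesive modules over a deformation of the global smooth Dolbeault algebra. Antweiler and Block [AB] recently proved Fourier–Mukai duality in that model, with non-commutativity and $B$-fields on both sides; see also [ACHRW]. Their model admits more parameters than Okuda's. Their theorem concerns bounded, finitely generated projective modules with superconnections, rather than sheaves on $X_\lambda$. We do not use it.

### New results

Write $D_{\rm pc}(X_\lambda)$ for the derived category of bounded above pseudo-coherent complexes of right modules. Write $D^b_{\rm pc}(X_\lambda)$ and $\operatorname{Perf}(X_\lambda)$ for its subcategories of bounded and of perfect complexes. The definitions are recalled in §2.

**Theorem A.** *For every $\lambda\in Z^2(M,U(1))$, Okuda's kernel defines an equivalence*
$$D^-_{\rm coh}(\hat X,\lambda)\xrightarrow{\ \sim\ }D_{\rm pc}(X_\lambda).$$
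*It sends the skyscraper at the origin to $\mathcal O_{X_\lambda}$ and restricts to an equivalence*
$$D^b_{\rm coh}(\hat X,\lambda)\xrightarrow{\ \sim\ }\operatorname{Perf}(X_\lambda)=D^b_{\rm pc}(X_\lambda).$$

At roots of unity $\mathcal A$ is coherent, so $D^b_{\rm pc}=D^b_{\rm coh}$ and this is Okuda's equivalence.

We deduce Theorem A from a symmetric statement. A second cocycle $\mu\in Z^2(\Gamma,U(1))$ deforms $\hat X$ and defines a gerbe on $X_\lambda$.

**Theorem B.** *For all unitary $\lambda$ and $\mu$, the transforms of §2 give functors*
$$\Phi\colon D_{\rm pc}(\hat X_\mu,\lambda)\rightleftarrows D_{\rm pc}(X_\lambda,\mu)\colon\Psi$$
*with $\Psi\Phi\simeq[-g]$ and $\Phi\Psi\simeq[-g]$. Both preserve perfect complexes.*

The next theorem answers Okuda's question.

**Theorem C.** *The sheaf $\mathcal A$ is coherent if and only if $[\lambda]\in H^2(M,U(1))$ is torsion. If $[\lambda]$ is not torsion, every stalk of $\mathcal A$ has a two-generated right ideal that is not finitely presented.*

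Thus Okuda's transform lands in complexes with coherent cohomology exactly when $[\lambda]$ is torsion. For all other parameters, pseudo-coherence in Theorem A cannot be replaced by coherence.

Unitarity is the natural limit of this construction. If units of a nonzero Banach algebra satisfy $uv=qvu$, comparison of spectral radii gives $|q|=1$.

Our finiteness argument adapts methods of Forster–Knorr, Kiehl–Verdier and Houzel [FK, KV, H]. Theorem C uses Rieffel's projections [Ri] and an Oka principle in the spirit of Cartan's matrix lemma and of Bost [Bo]. We prove the versions we need.

## 2. The transform

### Conventions

A map of complexes is *$n$-connected* if its cone has no cohomology in degrees $\ge n$. A *finite free complex* is a bounded complex of finitely generated free modules.

A bounded above complex on a ringed space is *pseudo-coherent* if, for every $n$, it locally receives an $n$-connected map from a finite free complex. It is *perfect* if it is locally quasi-isomorphic to a bounded complex of direct summands of finitely generated free modules.

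We use the following elementary facts [SGA6], which do not require commutativity.

* **(F1)** Cones of maps between pseudo-coherent complexes are pseudo-coherent.
* **(F2)** If $F$ is pseudo-coherent and $H^i(F)_y=0$ for all $i\ge n$, the same holds near $y$.
* **(F3)** Suppose a complex $C$ over a ring receives an $n$-connected map from a finite free complex. If $k\ge n$ and $L\to C$ is a $(k+1)$-connected map from a finite free complex, then $H^k$ of its cone is finitely generated.

Sections over a compact set mean germs along that set. We omit inverse images under projections from the notation.

Let $S$ be a $g$-dimensional real torus or vector space, with complex de Rham complex $\Omega_S$. For compact $K\subset S$, put
$$\mathbf R(K,G)=(G\otimes_{\mathbb C}\Omega_S)(K).$$
The sheaves $G\otimes\Omega_S^k$ are soft. Hence this functor is exact in $G$ and computes cohomology on $K$. It commutes with filtered colimits, and it takes $n$-connected maps to $(n+g)$-connected maps.

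For compact $S$ and a projection $p\colon S\times Y\to Y$, we likewise use the model $\mathbf Rp_*G=p_*(G\otimes\Omega_S)$. Its stalk at $y$ is $\mathbf R(S,G|_{S\times y})$. It satisfies the projection formula for flat modules, as one checks on stalks using Lazard's theorem. These models retain all module structures and translation operators.

### Convergent series

Let $\Lambda$ be a lattice, and let $c=(c_l)_{l\in\Lambda}$ be a family in a Banach space. For $x\in\operatorname{Hom}(\Lambda,\mathbb R)$ put
$$\|c\|_x=\sum_l\|c_l\|e^{x(l)}.$$
The *sheaf of convergent series* has as sections over a connected open set $U$ the families with $\|c\|_x<\infty$ for all $x\in U$.

With scalar coefficients, this sheaf is the direct image of the sheaf of holomorphic functions under $\log|\cdot|$. Preimages of convex open sets are Stein, so it has no higher cohomology on convex open sets.

A *box* is a product of compact intervals, possibly degenerate. For a box $K$ put
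$$\|c\|_K=\sum_l\|c_l\|\max_{x\in K}e^{x(l)}.$$
Each maximum is attained at a vertex. So the series converging at all points of $K$ form a Banach space with this norm.

### The two categories

Assume $\mu$ is normalized. Let $R$ be the algebra with basis $s_\gamma t_m$ and relations
$$t_mt_n=\lambda(m,n)t_{m+n},\qquad s_\gamma s_\delta=\mu(\gamma,\delta)s_{\gamma+\delta},\qquad s_\gamma t_m=\kappa(m,\gamma)t_ms_\gamma.$$
For $\mu=1$ this is the algebraic toy model of [O, §2].

Put $W=\operatorname{Hom}(\Gamma,\mathbb R)$ and
$$\bar\gamma=\log|\kappa(\cdot,\gamma)|\in V,\qquad \bar m=-\log|\kappa(m,\cdot)|\in W.$$
We use coordinates on $V$ and $W$ in which these lattices are $\mathbb Z^g$.

Let $\mathcal B$ be the sheaf of convergent series $\sum b_\gamma s_\gamma$ on $W$. By unitarity, the norms above are submultiplicative on $\mathcal A$ and on $\mathcal B$. We write $A_K$ and $B_K$ for the Banach algebras attached to boxes.

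A *module on $(X_\lambda,\mu)$* is a right $\mathcal A$-module $E$ on $V$ with linear maps $E(U)\to E(U+\bar\gamma)$, written $e\mapsto es_\gamma$. These must commute with restriction and satisfy
$$es_0=e,\qquad (es_\gamma)s_\delta=\mu(\gamma,\delta)es_{\gamma+\delta},\qquad (ea)s_\gamma=(es_\gamma)(s_\gamma^{-1}as_\gamma).\tag{1}$$
For $\mu=1$ these are the modules on $X_\lambda$.

The setup is symmetric under exchanging $(M,t,\lambda)$ with $(\Gamma,s,\mu)$ and inverting $\kappa$. Thus a *module on $(\hat X_\mu,\lambda)$* is a right $\mathcal B$-module $F$ with operators $t_m\colon F(U)\to F(U+\bar m)$ satisfying the analogue of (1).

Flatness, pseudo-coherence and perfectness refer to the underlying modules on $V$ or $W$. There are enough flat objects, since $\bigoplus_m\mathcal B_{U+\bar m}$ represents $F\mapsto F(U)$. Here the subscript denotes extension by zero.

### The kernel

Let $\mathcal P$ be the sheaf of convergent series $\sum c_{\gamma,m}s_\gamma t_m$ on $W\times V$. Multiplication in $R$ makes it a $(\mathcal B,\mathcal A)$-bimodule. Left multiplication by $t_m^{-1}$ covers translation by $(\bar m,0)$. Right multiplication by $s_\gamma$ covers translation by $(0,\bar\gamma)$.

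Let $F$ be a bounded above complex of flat modules on $(\hat X_\mu,\lambda)$. The rule
$$f\otimes c\longmapsto ft_m\otimes t_m^{-1}c\tag{2}$$
is an untwisted action of $M$ on $F\otimes_{\mathcal B}\mathcal P$. This complex therefore descends to $(W/M)\times V$. Define
$$\Phi(F)=\mathbf Rp_{V*}(F\otimes_{\mathcal B}\mathcal P).$$
Right multiplication makes $\Phi(F)$ a complex on $(X_\lambda,\mu)$. Using flat resolutions, we obtain a functor on bounded above derived categories.

Define $\Psi$ symmetrically, using the sheaf $\mathcal P'$ of convergent series $\sum c_{m,\gamma}t_ms_\gamma$ on $V\times W$.

When $\mu=1$, identify $s_\gamma$ with the function $\hat x\mapsto\hat x(\gamma)^{-1}$ on $\mathbb T'$. Then $\mathcal P$, with its two actions, is the direct image of Okuda's kernel.

## 3. Finiteness and base change

Fix a box $K\subset V$ and put $A=A_K$. For a Banach left $A$-module $N$, let $\mathcal B[N]$ be the sheaf on $W$ of convergent series $\sum s_\gamma n_\gamma$ with $n_\gamma\in N$. It is a left $\mathcal B$-module with operators
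$$t_m^{-1}\cdot s_\gamma n=\kappa(m,\gamma)\,s_\gamma\,(t_m^{-1}n).$$
For a bounded above flat complex $F$ on $(\hat X_\mu,\lambda)$, use (2) to define
$$\Theta_F(N)=\mathbf R\big(W/M,\ F\otimes_{\mathcal B}\mathcal B[N]\big).$$

Let $\Theta$ be any linear functor from Banach left $A$-modules to complexes. Since $N=\operatorname{Hom}_A(A,N)$, the complex $\Theta(A)$ consists of right $A$-modules, and there is a natural map $\Theta(A)\otimes_AN\to\Theta(N)$.

**Proposition 1.** *Let $F$ be pseudo-coherent. There are a bounded above complex $P$ of finitely generated free $A$-modules and a map $P\to\Theta_F(A)$ such that*
$$P\otimes_AN\longrightarrow\Theta_F(N)$$
*is a quasi-isomorphism for every Banach left module $N$. If $F$ is perfect, so is $P$.*

The proof occupies this section. In view of Theorem C, it cannot use coherence or Noetherianity.

**Lemma 2.** *For every box $J\subset W$ and every $i>0$, we have $H^i(J,\mathcal B[N])=0$.*

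*Proof.* We induct on $\dim J$, the case of a point being trivial. Bisect $J$ in a nondegenerate coordinate direction $e\in W$. Write $J=J_-\cup J_+$ and $J_0=J_-\cap J_+$.

Consider a series converging near $J_0$. Its terms with $e(\gamma)\ge0$ converge near $J_-$, and the remaining terms converge near $J_+$. By this splitting, the induction hypothesis and Mayer–Vietoris, the map
$$H^i(J)\to H^i(J_-)\oplus H^i(J_+)$$
is injective for $i>0$.

A nonzero class would therefore stay nonzero on a nested sequence of halves, all cut in the direction $e$. Their intersection is a box of smaller dimension, and its cohomology is the colimit of theirs. This contradicts the induction hypothesis. ∎

### Banach models

A *free Banach module* is a right module $\ell^1(I,A)$. Maps between Banach modules are always bounded and $A$-linear.

Maps between free Banach modules are matrices with uniformly summable columns. So a complex $C$ of free Banach modules gives a complex $C(N)$ with terms $\ell^1(I,N)$, and the same holds for chain maps and homotopies. Call a map *approximable* if it is a norm limit of maps whose images lie in finitely generated submodules.

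Let $\Theta$ be a linear functor as above that vanishes above some fixed degree. Call it *tame* if the following holds for every $n$. There are bounded complexes $C_1\to C_2\to\cdots$ of free Banach modules, with approximable transition maps, and compatible natural maps $C_j(N)\to\Theta(N)$, such that for all $N$ and all $i\ge n$:

* **(a)** the map $H^i(C_j(N))\to H^i(\Theta(N))$ is onto for large $j$;
* **(b)** for each $j$, the kernel of this map goes to zero in $H^i(C_{j'}(N))$ for some $j'>j$.

Together, (a) and (b) say that $(H^i(C_j(N)))_j\to H^i(\Theta(N))$ is an isomorphism of ind-vector spaces.

**Lemma 3.** *If $F$ is pseudo-coherent, there is a natural quasi-isomorphism from $\Theta_F$ to a tame functor.*

*Proof.* Replacing $F$ by $F\otimes\Omega_W$, we may assume that its terms are flat and soft.

*Step 1: cells.* Consider a cubical grid on $W$ of mesh $2^{-h}$, with $h\ge1$. Its *cells* are its closed faces of all dimensions. The group $M$ permutes them freely, with finitely many orbits. Put $\sigma_r=\sigma+[-r,r]^g$. For small $r\ge0$ there is an exact sequence
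$$0\to\mathbb C\to\bigoplus_{\dim\sigma=g}\mathbb C_{\sigma_r}\to\cdots\to\bigoplus_{\dim\sigma=0}\mathbb C_{\sigma_r}\to0,\tag{3}$$
whose differentials are signed restrictions. Exactness is clear for $g=1$, and the general case is a tensor product.

For an $M$-equivariant system of complexes $E_\sigma$ with restriction maps, let $\operatorname{Tot}E_\sigma$ be the corresponding total complex. It has one summand for each orbit of cells, shifted up in degree by $g-\dim\sigma$. Put
$$\Theta_{h,r}(N)=\operatorname{Tot}\mathbf R(\sigma_r,F\otimes\mathcal B[N]).$$
By (3), the maps $\Theta_F\to\Theta_{h,r}\to\Theta_{h,0}$ are quasi-isomorphisms.

Restricting from each cell to its subcells of the same dimension gives a map of the resolutions (3) for $r=0$. This too is checked for $g=1$ and then tensored. We obtain quasi-isomorphisms $\Theta_{h,0}\to\Theta_{h+1,0}$ compatible with the maps from $\Theta_F$. We show that $\Theta=\varinjlim_h\Theta_{h,0}$ is tame.

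*Step 2: a simultaneous resolution.* Given $n$, put $n_0=n-3g-1$ and $n_1=n_0+g$. By compactness of $W/M$, we can choose $h$ so that near each cell $\sigma$ there is an $n_0$-connected map $Q\to F$ with $Q$ finite free. By Lemma 2, the map $Q(\sigma)\to F(\sigma)$ is $n_1$-connected. Comparison with $Q$ then shows that
$$F(\sigma)\otimes^{\mathbf L}_{\mathcal B(\sigma)}\mathcal B_y\to F_y\quad\text{is $n_1$-connected for all }y\in\sigma.\tag{4}$$

A *diagram* is a family of right $\mathcal B(\sigma)$-modules $E_\sigma$ with compatible restrictions to faces and operators $t_m\colon E_\sigma\to E_{\sigma+\bar m}$ as in (1). The functor $E\mapsto E_\sigma$ is represented by the *free diagram*
$$\tau\longmapsto\bigoplus_{m:\ \tau\subset\sigma+\bar m}e_m\mathcal B(\tau),\qquad (e_mb)t_{m'}=\lambda(m,m')\,e_{m+m'}\,(t_{m'}^{-1}bt_{m'}).$$
Each of its values is finitely generated and free.

We build a bounded complex $L$ of finite sums of free diagrams, with a map to the diagram $(F(\sigma))_\sigma$, by descending induction. Suppose the map is $(k+1)$-connected at each cell, where $k\ge n_1$. By (F3), $H^k$ of its cone is finitely generated at each cell. We kill generators at one cell in each orbit by attaching free diagrams in degree $k$.

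Eventually $L_\sigma\to F(\sigma)$ is $n_1$-connected for every $\sigma$. By (4), the map of sheaves $L_\sigma\otimes\mathcal B\to F$ is then $n_1$-connected on $\sigma$.

*Step 3: thickening.* The differential of $L$ and its map to $F$ are given by finitely many germs along cells, subject to finitely many identities. For small $r>0$ they therefore extend to a complex $L_r$ of free diagrams over the rings $\mathcal B(\sigma_r)$, with the same generators, mapping to $(F(\sigma_r))_\sigma$. By (F1) and (F2), the sheaf maps remain $n_1$-connected on $\sigma_r$ for small $r$. Put
$$D_r(N)=\operatorname{Tot}\big(L_{r,\sigma}\otimes_{\mathcal B(\sigma_r)}\mathcal B[N](\sigma_r)\big).$$
By flatness and Lemma 2, the map $D_r(N)\to\Theta_{h,r}(N)$ is $(n_1+2g)$-connected. Hence $D_r(N)\to\Theta(N)$ is an isomorphism on $H^i$ for $i\ge n$.

Define $C_r(N)$ like $D_r(N)$, but replace $\mathcal B[N](\sigma_r)$ by the Banach space with norm $\|\cdot\|_{\sigma_r}$. The differentials are built from scalar series, inclusions and the operators $t_m^{-1}$. So $C_r(N)$ comes from a complex $C_r$ of free Banach modules.

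For $r'<r$ we have inclusions $D_r(N)\subset C_r(N)\subset D_{r'}(N)$. These give (a) and (b) along any strictly decreasing sequence of small positive radii.

In normalized bases, $C_r\to C_{r'}$ is diagonal with entries $e^{-(r-r')|\gamma|}$, where $|\gamma|=\max_{y\in[-1,1]^g}y(\gamma)$. The entries tend to zero, so this map is approximable. ∎

**Lemma 4.** *Let $\Theta$ be tame, and suppose $H^i(\Theta(A))=0$ for $i>k$. Then $H^i(\Theta(N))=0$ for all $i>k$ and all $N$, and $H^k(\Theta(A))$ is finitely generated.*

*Proof.* We use the following lifting property. Let $u\colon C\to Y$ and $v\colon Y'\to Y$ be maps of Banach modules, with $C$ free and $u(C)\subset v(Y')$. Then $u$ factors through $v$. Indeed, the open mapping theorem applied to $C\times_YY'\to C$ gives uniformly bounded lifts of the basis vectors.

Choose the complexes $C_j$ for some $n\le k$. After passing to a subsequence, we may assume for $N=A$ that (a) holds for all $j$ and that (b) holds with $j'=j+1$.

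We claim that, for each $j$, some transition map $C_j\to C_{j'}$ is homotopic to a chain map $\phi$ vanishing in degrees $>k$. Suppose $\phi$ already vanishes in degrees $>l$, where $l>k$. Then $\phi^l$ takes values in cycles. After one more transition it takes values in boundaries, so $\phi^l=dh$ by the lifting property. Now $\phi-dh-hd$ vanishes in degrees $\ge l$. The claim follows by descending induction.

These homotopies also act on $C_j(N)$. By (a), we get $H^i(\Theta(N))=0$ for $i>k$.

Let $Z_j\subset C_j^k$ be the Banach module of cycles, and write $[z]$ for the class of a cycle in $H^k(\Theta(A))$. The claim for $j=2$ gives $\phi^k\colon C_2^k\to Z_{j'}$ with $[\phi^kz]=[z]$ for $z\in Z_2$.

By (a) and (b), the image of $Z_{j'}$ in $Z_{j'+1}$ lies in the image of $Z_1\oplus C_{j'+1}^{k-1}$. The lifting property gives $\psi\colon C_2^k\to Z_1$ with $[\psi c]=[\phi^kc]$ for all $c$.

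The composite $\nu\colon Z_1\to C_2^k\to Z_1$ therefore satisfies $[\nu z]=[z]$. By approximability, $\nu=\nu_0+\nu_1$, where $\|\nu_1\|<1$ and $\nu_0$ has image in a finitely generated submodule $Z'\subset Z_1$. Then
$$[(1-\nu_1)z]=[\nu_0z],$$
and $1-\nu_1$ is invertible. Hence $Z'$ maps onto $H^k(\Theta(A))$. ∎

*Proof of Proposition 1.* Maps from $P$ lift through quasi-isomorphisms up to homotopy. So by Lemma 3 we may replace $\Theta_F$ by a tame functor $\Theta$.

Cycles $z_1,\dots,z_r\in\Theta(A)^k$ define a natural map $N^r[-k]\to\Theta(N)$, and its cone is again tame. To see this, choose the $C_j$ for any $n\le k$. After dropping initial terms and changing the $z_i$ by boundaries, we may assume that the $z_i$ come from cycles of $C_1$. This changes the cone only by a natural isomorphism. The cones of $A^r[-k]\to C_j$ have approximable transition maps. They satisfy (a) and (b) by the five lemma for ind-vector spaces.

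By Lemma 4, we can now repeatedly kill the top cohomology at $N=A$ with finitely many generators. This constructs $P$. By the same lemma, $P^{\ge k}\otimes N\to\Theta(N)$ is $k$-connected for every $k$ and every $N$. This proves the first assertion.

Suppose $F$ is perfect. By compactness it has uniformly bounded Tor-amplitude. So there is an integer $a$ with $H^i(P\otimes N)=0$ for all $i<a$ and all $N$. Fix $i<a$, and write
$$P^{i-1}\xrightarrow{d}P^i\xrightarrow{d'}P^{i+1}.$$
Take the Banach left module
$$N=\operatorname{Hom}_A(P^i,A)\big/\overline{\operatorname{Hom}_A(P^{i+1},A)\,d'}.$$
The identity of $P^i$ defines a cycle in $P^i\otimes N$, which must be a boundary. Thus for some $h\colon P^i\to P^{i-1}$, the map $1-dh$ is a limit of maps of the form $h'd'$.

It follows that $d=dhd$. So $dh$ is an idempotent with image $\operatorname{im}d$, and $\operatorname{coker}d$ is finitely generated and projective. Finally, $P$ is quasi-isomorphic to the bounded complex $\operatorname{coker}d\to P^{i+1}\to\cdots$. ∎

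## 4. Proof of Theorem B

Let $F$ be a flat pseudo-coherent complex on $(\hat X_\mu,\lambda)$.

**Step 1: finiteness.** Take a box $K\subset V$ with nonempty interior $K^\circ$, and take $P$ as in Proposition 1. On $W\times K^\circ$ there is an inclusion $\mathcal B[A_K]\to\mathcal P$. It induces a map
$$P\otimes_{A_K}\mathcal A|_{K^\circ}\longrightarrow\Phi(F)|_{K^\circ}.\tag{5}$$
Let $K_j\subset K$ be box neighbourhoods shrinking to a point $x\in K^\circ$. Then
$$\mathcal A_x=\varinjlim A_{K_j},\qquad \mathcal P|_{W\times x}=\varinjlim\mathcal B[A_{K_j}].$$
So the stalk of (5) at $x$ is the colimit of the quasi-isomorphisms $P\otimes A_{K_j}\to\Theta_F(A_{K_j})$. Hence $\Phi(F)$ is pseudo-coherent, and it is perfect if $F$ is.

**Step 2: composition of kernels.** Let $R_M\subset R$ be the span of the $t_m$. The bimodule $R\otimes_{R_M}R$ has basis $s_\gamma t_m\otimes s_\delta$. Let $\mathcal R$ be the sheaf on $W\times V\times W$ of convergent series in this basis.

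The sheaf $\mathcal R$ carries left and right multiplication by $\mathcal B$ and by the $t_m^{\pm1}$. These commute with the action of $\Gamma$ given by
$$z_\epsilon(c\otimes c')=cs_\epsilon\otimes s_\epsilon^{-1}c',\qquad \epsilon\in\Gamma,$$
which covers translation by $\bar\epsilon$ on $V$. Multiplication defines a map $\mathcal P\otimes_{\mathcal A}\mathcal P'\to\mathcal R$ respecting all these structures. It induces a natural map
$$\Phi(F)\otimes^{\mathbf L}_{\mathcal A}\mathcal P'\longrightarrow\mathbf Rp_{23*}(F\otimes_{\mathcal B}\mathcal R),\tag{6}$$
where $p_{23}$ has fibre $W/M$.

Fix $(x,y')\in K^\circ\times W$. Let $N_j$ be the Banach spaces of series $\sum c_{m,\delta}t_ms_\delta$ converging on box neighbourhoods that shrink to $(x,y')$. They are left $A_K$-modules, and
$$\mathcal P'_{(x,y')}=\varinjlim N_j,\qquad \mathcal R|_{W\times(x,y')}=\varinjlim\mathcal B[N_j].$$
By (5), the stalk of (6) is the colimit of the maps $P\otimes N_j\to\Theta_F(N_j)$. So (6) is an isomorphism by Proposition 1.

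Push forward along $V/\Gamma$, exchange the two direct images, and apply the projection formula. This gives
$$\Psi\Phi(F)\simeq\mathbf Rp_{2*}(F\otimes_{\mathcal B}\mathcal K),\qquad \mathcal K=\mathbf Rp_{13*}\mathcal R.\tag{7}$$
Here $p_{13}\colon W\times(V/\Gamma)\times W\to W\times W$ and $p_2\colon(W/M)\times W\to W$ are the projections.

**Step 3: computation of $\mathcal K$.** The sheaf $\mathcal R$ has no higher cohomology on convex open sets. Hence
$$H^i(\mathcal K)_{(y_0,y_0')}=H^i(\Gamma,\mathcal H),\qquad \mathcal H=\varinjlim\mathcal R(U\times V\times U'),$$
where $U$ and $U'$ shrink to $y_0$ and $y_0'$. Choose a basis $\epsilon_1,\dots,\epsilon_g$ of $\Gamma$ and put $z_j=z_{\epsilon_j}$. The group cohomology is computed by the Koszul complex of $z_1-1,\dots,z_g-1$.

We have
$$z_\epsilon(s_\gamma t_m\otimes s_\delta)=\kappa(m,\epsilon)^{-1}s_\gamma s_\epsilon t_m\otimes s_\epsilon^{-1}s_\delta.$$
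So $z_\epsilon$ preserves the index $m$. Since $\mu$ is unitary, a series $c$ involving only the index $m$ satisfies
$$\|z_\epsilon c\|_{(y,x,y')}=e^{(y+\bar m-y')(\epsilon)}\|c\|_{(y,x,y')}.\tag{8}$$

By discreteness, there is $\eta>0$ such that every $m$ with $y_0+\bar m\ne y_0'$ satisfies
$$|(y_0+\bar m-y_0')(\epsilon_j)|\ge2\eta\quad\text{for some }j.$$
Partition these $m$ into $2g$ classes, according to a choice of $j$ and the sign. Each class defines a $\Gamma$-stable direct summand of $\mathcal H$.

Take $U$ and $U'$ small. By (8), on such a summand one of $z_j^{\pm1}$ has norm at most $e^{-\eta}$ for all the norms $\|\cdot\|_{(y,x,y')}$ at once. A geometric series then inverts $z_j-1$, so the Koszul complex of the summand is exact.

At most one index $m$ remains, namely the one with $y_0'=y_0+\bar m$. Expand its summand in the basis $z_\epsilon(s_\gamma t_m\otimes1)$, where $(\gamma,\epsilon)\in\Gamma^2$. These vectors have norms
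$$e^{x(m)}\,e^{y(\gamma)}\,e^{(y+\bar m-y')(\epsilon)}.$$
As a vector space, the summand is therefore the space of germs of holomorphic functions $f(s,z)$ along
$$\{\log|s|=y_0\}\times\{|z_1|=\dots=|z_g|=1\},$$
with $z_j$ acting by multiplication.

The function $(f-f|_{z_j=1})/(z_j-1)$ is again such a germ. So the $z_j-1$ form a regular sequence. The Koszul cohomology is concentrated in degree $g$, where setting $z=1$ identifies it with $\mathcal B_{y_0}t_m$.

This identification is induced by the multiplication $s_\gamma t_m\otimes s_\delta\mapsto s_\gamma t_ms_\delta$. It is therefore compatible with restriction and with all left and right operators. We conclude that
$$\mathcal K\simeq\Delta[-g],\qquad \Delta=\bigoplus_{m\in M}(i_m)_*(\mathcal Bt_m),\qquad i_m(y)=(y,y+\bar m).$$

**Step 4: conclusion.** On $(W/M)\times W$, the complex $F\otimes_{\mathcal B}\Delta$ is supported on the graph of the quotient map $W\to W/M$. The map $f\otimes bt_m\mapsto(fb)t_m$ is invariant under (2). It identifies the direct image of this complex with $F$, as a complex on $(\hat X_\mu,\lambda)$.

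By (7), we get $\Psi\Phi(F)\simeq F[-g]$, naturally in $F$. The remaining assertions follow by symmetry. ∎

## 5. Proof of Theorem A

Take $\mu=1$. Let $\varpi\colon\mathbb T'\to W$ be the proper map $\hat x\mapsto-\log|\hat x|$, so that $\mathcal B=\varpi_*\mathcal O$.

A $\lambda$-twisted module on $\hat X$ is an $\mathcal O_{\mathbb T'}$-module with operators $t_m$ that cover the translations and satisfy the analogue of (1). Thus $\mathbf L\varpi^*$ and $\mathbf R\varpi_*$ act on the twisted categories.

**Lemma 5.** *These functors give inverse equivalences $D^-_{\rm coh}(\hat X,\lambda)\simeq D_{\rm pc}(\hat X_1,\lambda)$. The subcategory $D^b_{\rm coh}(\hat X,\lambda)$ corresponds to the perfect complexes.*

*Proof.* Each fibre $Z$ of $\varpi$ is compact and has a basis of Stein neighbourhoods. By Cartan's Theorems A and B, $\varpi_*$ is exact and faithful on coherent sheaves, and their higher direct images vanish. Thus
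$$H^i(\mathbf R\varpi_*G)=\varpi_*H^i(G)\qquad\text{for }G\in D^-_{\rm coh}.$$

The same theorems allow us to kill the top cohomology of $G$ near $Z$ with finitely many sections. Repeating this gives, for each $n$, an $n$-connected map $Q\to G$ near $Z$ with $Q$ finite free. So $\mathbf R\varpi_*G$ is pseudo-coherent. Conversely, $\mathbf L\varpi^*$ preserves pseudo-coherence, and hence lands in $D^-_{\rm coh}$ by Oka's theorem.

The unit and counit are isomorphisms on finite free complexes. Both functors take $n$-connected maps to $(n+g)$-connected maps. Local approximation, with $n\to-\infty$, shows that the unit and counit are isomorphisms in general.

If $G$ is bounded and $n\ll0$, then $G\simeq\tau_{\ge n+1}Q$ near $Z$. The lowest term $\operatorname{coker}(Q^n\to Q^{n+1})$ is locally free by the syzygy theorem. By Cartan's Theorem B, it is a summand of $Q^{n+1}$ near $Z$. Thus $\mathbf R\varpi_*G$ is perfect.

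Conversely, if $\mathbf R\varpi_*G$ is perfect, it is bounded because $W/M$ is compact. Then $G$ is bounded by faithfulness. ∎

By Theorem B and Lemma 5, the functor $\Phi\circ\mathbf R\varpi_*$ gives both equivalences of Theorem A, the second with target $\operatorname{Perf}(X_\lambda)$.

The skyscraper at the origin is resolved by the Koszul complex of the elements $s_{\epsilon_j}-1$. By the division argument of §4, these form a regular sequence on $\mathcal P$ along $0\times V$. The quotient is $\mathcal A$, with the action $a\mapsto s_\gamma^{-1}as_\gamma$. So the transform of the skyscraper is $\mathcal O_{X_\lambda}$.

It remains to show that every $E\in D^b_{\rm pc}(X_\lambda)$ is perfect. Suppose $H^i(E)=0$ for $i<a$. Apply the symmetric form of Proposition 1 to $E$ and a box $K\subset W$. It gives a complex $P$ over $B_K$ with $\Psi(E)\simeq P\otimes\mathcal B$ on $K^\circ$.

A point $\hat x\in\varpi^{-1}(K^\circ)$ defines a one-dimensional $B_K$-module $\mathbb C_{\hat x}$, and $\mathcal A[\mathbb C_{\hat x}]$ is free of rank one over $\mathcal A$. By Proposition 1, $P\otimes\mathbb C_{\hat x}$ therefore has no cohomology in degrees $<a$.

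Hence the minimal free resolution of $P\otimes\mathcal O_{\mathbb T',\hat x}$ vanishes in those degrees. This holds for every $\hat x$, so $\mathbf L\varpi^*\Psi(E)$ is bounded. By Lemma 5, $\Psi(E)$ is perfect. So is $E\simeq\Phi\Psi(E)[g]$. ∎

## 6. Proof of Theorem C

If $[\lambda]$ is torsion, it is represented by a cocycle with values in a finite group of roots of unity. Then $\mathcal A$ is coherent by [O, §6].

Suppose $[\lambda]$ is not torsion. The class is determined by the commutators of the $t_m$. So we can order a basis $m_1,\dots,m_g$ of $M$ such that $u=t_{m_1}$ and $v=t_{m_2}$ satisfy
$$uv=qvu,\qquad q=e^{2\pi i\theta},\quad\theta\notin\mathbb Q.$$
We first construct infinitely many orthogonal idempotents that converge on one common open set.

For a compact interval $J\subset[0,1]$, let $D_J$ be the Banach algebra of series $\sum a_{kl}u^kv^l$ with norm
$$\sum|a_{kl}|\,e^{|k|}\max_{\tau\in J}e^{l\tau}.$$
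Write $D_\tau=D_{\{\tau\}}$. For $a\in D_J$ and $\tau\in J$, put
$$a(\tau)=\sum a_{kl}e^{l\tau}u^kv^l\in D_0.$$
This is continuous in $\tau$, and $a\mapsto a(\tau)$ is an isometric algebra isomorphism $D_\tau\to D_0$.

**Lemma 6** (after Rieffel). *The algebra $D_0$ contains an infinite sequence $r_1,r_2,\dots$ of nonzero orthogonal idempotents.*

*Proof.* Put $v=e^{2\pi i\varphi}$. A continuous, piecewise smooth function $\xi$ on $\mathbb R/\mathbb Z$ has an absolutely convergent Fourier series, so it defines an element of $D_0$. We have $u^d\xi u^{-d}=\xi(\cdot+d\theta)$.

Choose infinitely many disjoint arcs of length $<1/4$. In each arc choose an interval $[\varphi_0,\varphi_0+2\eta]$ with $\eta>0$ and $\eta\equiv d\theta\pmod 1$ for some integer $d$. Let $\xi$ equal $\sin\big(\pi(\varphi-\varphi_0)/(2\eta)\big)$ on this interval and $0$ elsewhere.

Put $w=u^d$ and $\xi_j=w^j\xi w^{-j}$. Then $\xi_j\xi_{j+2}=0$, and $\xi_{-1}^2+\xi^2+\xi_1^2=1$ on the support of $\xi$. Therefore the nonzero element $r=\sum_{|j|\le1}\xi w^j\xi$ satisfies
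$$r^2=\sum_{|j|,|k|\le1}\xi\,\xi_j^2\,\xi_{j+k}\,w^{j+k}=\sum_{|l|\le1}\xi\xi_lw^l=r.$$
Idempotents coming from different arcs are orthogonal, because the corresponding functions $\xi$ have product zero. ∎

**Lemma 7.** *Let $e\in D_{[0,1]}$ and $r\in e(0)D_0e(0)$ be idempotents. There is an idempotent $p\in eD_{[0,1]}e$ such that $p(0)$ is conjugate to $r$ by a unit of $e(0)D_0e(0)$.*

*Proof.* Put $E_J=eD_Je$, a Banach algebra with unit $e$. Let $G_J$ be the identity component of its group of units, which is generated by exponentials. Laurent polynomials are dense in every $D_J$. So for $\tau\in J$, the maps $E_J\to E_\tau$ and $G_J\to G_\tau$ have dense image. We identify $E_\tau$ with $e(\tau)D_0e(\tau)$.

*Factorization.* Let $J_-=[\alpha,\tau]$ and $J_+=[\tau,\beta]$. We claim that
$$G_\tau=G_{J_-}G_{J_+}.\tag{9}$$
Split $a\in E_\tau$ as $a_-+a_+$, where $a_-$ contains the terms with $l\ge0$. Then $a\mapsto a_\pm\in D_{J_\pm}$ is bounded. The map
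$$a\longmapsto\exp(ea_-e)\exp(ea_+e)$$
from $E_\tau$ to itself has derivative the identity at $0$. By the inverse function theorem, $G_{J_-}G_{J_+}$ contains a neighbourhood of $e$. Density of $G_{J_-}$ in $G_\tau$ now gives (9).

*Nearby idempotents.* Suppose two idempotents $f,f'$ in a unital Banach algebra satisfy
$$\|(2f-1)(f'-f)\|<1.\tag{10}$$
Then they are conjugate by $1+(2f-1)(f'-f)$, which lies in the identity component of the units.

Subdividing $[0,1]$ and applying this, we find a continuous path of units $h(\tau)\in D_0$ with $h(0)=1$ and $e(\tau)=h(\tau)e(0)h(\tau)^{-1}$. Put $r_\tau=h(\tau)rh(\tau)^{-1}\in E_\tau$. Call an idempotent $p\in E_J$ *admissible* if $p(\tau)$ is $G_\tau$-conjugate to $r_\tau$ for every $\tau\in J$.

*Local existence.* Given $\tau_0$, choose $a\in E_{[0,1]}$ with $a(\tau_0)$ close to $r_{\tau_0}$. On a small interval neighbourhood $J$ of $\tau_0$ in $[0,1]$, the norm of $a^2-a$ in $D_J$ is less than $1/4$. The binomial series then defines an idempotent
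$$p=\tfrac e2+\big(a-\tfrac e2\big)\big(e+4(a^2-a)\big)^{-1/2}\in E_J.$$
If $a(\tau_0)$ was close enough to $r_{\tau_0}$, the pair $r_\tau,p(\tau)$ satisfies (10) in $E_\tau$ at $\tau=\tau_0$. By continuity it does so for nearby $\tau$. After shrinking $J$, the idempotent $p$ is admissible.

*Gluing.* Let $p_\pm$ be admissible on adjacent intervals $J_\pm$ that meet at $\tau$. They are $G_\tau$-conjugate in $E_\tau$. By (9), there are $w_\pm\in G_{J_\pm}$ with
$$w_-^{-1}p_-w_-=w_+p_+w_+^{-1}\quad\text{in }E_\tau.$$
This series converges on both intervals, so it is an admissible idempotent on their union. By compactness, finitely many gluings give an admissible idempotent on $[0,1]$. ∎

We now construct nonzero orthogonal idempotents $p_n\in D_{[0,1]}$ inductively. Suppose $e=1-p_1-\dots-p_n$ satisfies
$$e(0)=w(1-r_1-\dots-r_n)w^{-1}$$
for some unit $w$ of $D_0$. Apply Lemma 7 to $e$ and $wr_{n+1}w^{-1}$ to obtain $p_{n+1}$. Adding $1-e(0)$ to the conjugating unit of that lemma gives a unit of $D_0$. This shows that the inductive condition persists.

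The rescalings $t_m\mapsto e^{x(m)}t_m$ identify all stalks of $\mathcal A$, so it suffices to treat the stalk $S$ at $0$. Let $|m|$ be the $\ell^1$-norm in our basis of $M$, and put
$$|a|_\rho=\sum|a_m|e^{\rho|m|}.$$
Then $S$ consists of the series with $|a|_\rho<\infty$ for some $\rho>0$.

Replace each $p_n$ by $p_n(1/2)$. We obtain nonzero orthogonal idempotents of $S$ that involve only $u$ and $v$, with
$$1\le|p_n|_0\le c_n:=|p_n|_{1/2}<\infty.$$
Choose integers $k_n\ge n(1+\log c_n)$ with $q^{k_n}$ so close to $1$ that
$$|u^{k_n}p_nu^{-k_n}-p_n|_0\le\frac1{2c_n}.$$
This is possible by dominated convergence. Put $w_n=p_nu^{k_n}p_n$. Then $|w_nu^{-k_n}-p_n|_0\le1/2$, so
$$|w_n|_0\ge\tfrac12,\qquad |w_n|_\rho\le c_n^2e^{\rho k_n}\quad(0\le\rho\le\tfrac12).$$

Since $c_n\le e^{k_n/n}$ and $k_n\ge n$, the series
$$a_\delta=\sum_ne^{-\delta k_n}p_n,\qquad b_\delta=\sum_ne^{-\delta k_n}w_n$$
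define elements of $S$ for every $\delta>0$. Consider the right module of relations
$$\mathcal Z=\{(f,h)\in S^2:\ a_1f=b_1h\}.$$
By orthogonality, $a_1b_\delta=b_{1+\delta}=b_1a_\delta$. Hence $(b_\delta,a_\delta)\in\mathcal Z$ for every $\delta>0$.

Suppose $\mathcal Z$ is finitely generated. Choose $\rho\in(0,1/2]$ such that all components of the generators have finite norm $|\cdot|_\rho$. Let $(f,h)$ be a generator. Multiplying $a_1f=b_1h$ on the left by $p_n$ gives $p_nf=w_nh$.

Define $x\in V$ by $x(m_1)=\rho$ and $x(m_j)=0$ for $j>1$. Then $\|u^{k_n}\|_{-x}=e^{-\rho k_n}$. The Cauchy–Schwarz inequality gives
$$|p_nf|_0^2\le\|p_nf\|_x\,\|w_nh\|_{-x}\le c_n^3\,e^{-\rho k_n}\,|f|_\rho\,|h|_\rho.$$
Taking right linear combinations of the generators, we find that every $(f,h)\in\mathcal Z$ satisfies
$$|p_nf|_0=O\big(c_n^{3/2}e^{-\rho k_n/2}\big)\qquad(n\to\infty),$$
with this same $\rho$. However,
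$$|p_nb_{\rho/4}|_0=e^{-\rho k_n/4}|w_n|_0\ge\tfrac12e^{-\rho k_n/4}.$$
Since $\log c_n=o(k_n)$, this is a contradiction.

Thus $\mathcal Z$ is not finitely generated, and the right ideal $a_1S+b_1S$ is not finitely presented. Near $0$, the map $(a_1,-b_1)\colon\mathcal A^2\to\mathcal A$ has a kernel that is not of finite type. Therefore $\mathcal A$ is not coherent. ∎

## References

[AB] P. Antweiler and J. Block, *A noncommutative Grauert theorem and Fourier–Mukai duality for generalized complex tori*, arXiv:2610.01945.

[ACHRW] P. Antweiler, V. Cortés, J. Holstein, M. Röser and A. Witte, *The derived category of a generalized complex torus*, arXiv:2610.21960.

[BBP] O. Ben-Bassat, J. Block and T. Pantev, *Non-commutative tori and Fourier–Mukai duality*, Compos. Math. 143 (2007).

[Bl] J. Block, *Duality and equivalence of module categories in noncommutative geometry II: Mukai duality for holomorphic noncommutative tori*, arXiv:math/0604296.

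[Bo] J.-B. Bost, *Principe d'Oka, K-théorie et systèmes dynamiques non commutatifs*, Invent. Math. 101 (1990).

[FK] O. Forster and K. Knorr, *Ein Beweis des Grauertschen Bildgarbensatzes nach Ideen von B. Malgrange*, Manuscripta Math. 5 (1971).

[H] C. Houzel, *Espaces analytiques relatifs et théorème de finitude*, Math. Ann. 205 (1973).

[KV] R. Kiehl and J.-L. Verdier, *Ein einfacher Beweis des Kohärenzsatzes von Grauert*, Math. Ann. 195 (1971).

[Mu] S. Mukai, *Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves*, Nagoya Math. J. 81 (1981).

[O] N. Okuda, *Fourier–Mukai transforms for non-commutative complex tori*, arXiv:2301.03745.

[Ri] M. Rieffel, *$C^*$-algebras associated with irrational rotations*, Pacific J. Math. 93 (1981).

[SGA6] L. Illusie, *Généralités sur les conditions de finitude dans les catégories dérivées*, Exposé I of SGA 6, Lecture Notes in Math. 225, Springer, 1971.
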